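\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Real Closed Fields with a Unique {\rm PA} Integer Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marker, Schmerl and Steinhorn showed that a countable recursively saturated model of Peano Arithmetic has $2^{\aleph_1}$ $\omega_1$-like elementary end extensions with pairwise non-isomorphic real closures. We prove in ZFC that every model of PA has, in every larger cardinality $\kappa$, $2^\kappa$ $\kappa$-like elementary end extensions with rigid, pairwise non-isomorphic real closures. Each of them is determined, among all models of PA, by its real closure. For $\kappa\ge\aleph_2$ it is the only integer part of its real closure that satisfies PA.
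\end{abstract}

An {\em integer part} of an ordered field $K$ is a discretely ordered subring $N$ such that each $x\in K$ satisfies $n\le x<n+1$ for some $n\in N$. We call $N$ a {\em PA integer part} if its nonnegative elements form a model of Peano Arithmetic. Every model of PA is an integer part of its real closure. How much of the model does the field remember?

In the countable case it remembers very little. D'Aquino, Knight and Starchenko \cite{DKS} proved that the real closure of a nonstandard model is recursively saturated, and that for countable models it depends only on the standard system. Restrictions on uncountable fields with PA integer parts appear in \cite{CDK} and \cite{MSS}. The main theorem of Marker, Schmerl and Steinhorn \cite[Theorem 4.1]{MSS} says that a countable recursively saturated model of PA has $2^{\aleph_1}$ recursively saturated $\omega_1$-like elementary end extensions with pairwise non-isomorphic real closures. Their proof recovers a stationary set from the field. We shall recover the model itself, starting from an arbitrary model of PA and working in an arbitrary larger cardinality.

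Two other lines of work are relevant. Shelah \cite{Sh924} asked whether a nonstandard model of PA can be determined by its order type. Zhao \cite{Z} recently answered a related problem of Friedman by building models whose order determines their standard system. Our theorem gives a positive answer to the version of Shelah's question in which the order is replaced by the real closure. Secondly, rigid non-Archimedean real closed fields were obtained from $\diamondsuit$ by Shelah \cite{Sh107}. In ZFC they were obtained in certain large cardinalities by Mekler and Shelah \cite{MeS}, and in transcendence degrees from $2$ to $\aleph_1$ in \cite{MS}, \cite{L} and \cite{GMS}. We get recursively saturated examples in every uncountable cardinality.

The theorem is stated in \S\ref{statement}. In \S\ref{construction} we build chains of models which at stationarily many stages code a generic class containing a sequence of ``queries''. The use of conservative and nonconservative stages comes from \cite{MSS}, and the idea of adding generic cuts to destroy undefinable maps goes back to \cite{Sh107}. In \S\ref{reading} we show that any rival integer part answers the queries definably. In \S\S\ref{omega1} and \ref{large} we choose queries that expose every rival, and \S\ref{end} assembles the proof.

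We identify a model $M$ of PA with the ring it generates, and write $Q(M)$ and $R(M)$ for its fraction field and real closure. The model is {\em $\kappa$-like} if it has cardinality $\kappa$ and each element has fewer than $\kappa$ nonnegative predecessors. We write $\fl{x}_N$ for the floor of $x$ in an integer part $N$, omitting the subscript when $N=M$. Vectors carry the maximum norm $|x|$. ``Almost all'' means all but finitely many.

\section{Real Closures of $\kappa$-like Models}\label{statement}

\begin{Theorem}\label{main}
Let $M_0$ be a model of {\rm PA} and let $\kappa>|M_0|$ be a cardinal. There is a family of $2^\kappa$ $\kappa$-like elementary end extensions of $M_0$ such that the following hold for all members $M$ and $M'$.
\begin{itemize}
\item[{\rm (i)}] If $N$ is any model of {\rm PA}, then every isomorphism $R(N)\to R(M)$ maps $N$ onto $M$.
\item[{\rm (ii)}] If $\kappa\ge\aleph_2$, then $M$ is the only {\rm PA} integer part of $R(M)$, and even of the Scott completion of $R(M)$.
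\item[{\rm (iii)}] If $\sigma:R(M)\to R(M')$ is an isomorphism, then $M=M'$ and $\sigma$ is the identity. For regular $\kappa$ this holds for all field embeddings $\sigma$.
\end{itemize}
If $M_0$ is countable and recursively saturated, then the members of the family can be taken recursively saturated.
\end{Theorem}

\begin{Remark}
{\rm Part (ii) says more than (i), because a real closed field can be transcendental over an integer part. It shows that for every completion $T$ of PA and every $\kappa\ge\aleph_2$, some real closed field of cardinality $\kappa$ has an integer part satisfying $T$ and none satisfying any other completion.}
\end{Remark}

We first record the background that the proof uses.

\subsection*{Scott completions}

The {\em Scott completion} of an ordered field is the largest ordered field in which it is dense \cite{Sc}. Cauchy nets converge in it. Let $SC(M)$ be the completion of $Q(M)$. It is real closed \cite{Sch}, so it is also the completion of $R(M)$. Every integer part of a dense subfield is an integer part of $SC(M)$.

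For $x\in SC(M)$ the function $b\mapsto\fl{bx}$ is coded on each interval $[0,c]$ of $M$, since there it can be computed from $\fl{c!\,x}$. We call $x$ {\em definable} if this function, or equivalently the cut of $x$ in $Q(M)$, is definable. Likewise $g:M^d\to SC(M)$ is {\em definable} if $(b,\bar m)\mapsto\fl{b\,g(\bar m)}$ is.

Let $A(M)$ be the field of real algebraic numbers as constructed inside $M$, each element having a unique code in $M$. This field is definable in $M$, and $R(M)\subseteq A(M)\subseteq SC(M)$.

\subsection*{Facts about PA}

We allow $M_0$ and its extensions to be models of PA$^*$, that is, of PA with induction for all formulas of some countable language extending that of arithmetic. Definability in these models refers to the larger language. An elementary extension of $M$ is {\em conservative} if each of its definable sets meets $M$ in a set definable in $M$.

\begin{Fact}[{\cite[Theorem 2.2.8]{KS}}]\label{conservative}
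Every model of {\rm PA}$^*$ has a proper conservative elementary end extension of the same cardinality.
\end{Fact}

Fix the type $\mathbf p$ over $M_0$ of a new element in such an extension. It is a definable type. Its defining scheme gives a type over any $M\succ M_0$, and a realization of that type generates a conservative end extension of $M$.

We also use arithmetic forcing. A {\em condition} is an $M$-finite sequence of pairs $(u,e)$ from $M$, and conditions are ordered by extension. A sequence $X$ of length $M$, all of whose proper initial segments are conditions, is {\em generic} if it has an initial segment in every definable dense set of conditions.

\begin{Fact}[\cite{Si}, {\cite[Chapter 6]{KS}}]\label{forcing}
The forcing relation for each formula is definable in $M$. If $X$ is generic, then $(M,X)\models{\rm PA}^*$, and a sentence with parameters holds in $(M,X)$ if and only if some initial segment of $X$ forces it.
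\end{Fact}

Countability of $M$ is not needed here; we shall construct our generics directly. A set $Y$ of conditions is {\em dense above $s$} if every extension of $s$ has an extension in $Y$. If such a $Y$ is definably partitioned into $M$-finitely many parts, then some part is dense above some extension of $s$. Otherwise, by induction in $M$, we could extend $s$ so as to avoid the parts one after another.

\section{The Basic Construction}\label{construction}

Until \S\ref{end}, $\kappa>|M_0|$ is regular. Let $S\subseteq\kappa$ be a stationary, co-stationary set of ordinals of cofinality $\omega$. For $\alpha\in S$ let $\eta_\alpha:\omega\to\alpha$ be a {\em ladder}, that is, a strictly increasing cofinal map. We build a continuous chain $(M_\alpha:\alpha<\kappa)$ of proper elementary end extensions, each of size less than $\kappa$. Its union $M$ is $\kappa$-like.

If $\alpha\notin S$, then $M_{\alpha+1}$ is generated over $M_\alpha$ by a realization $c_\alpha$ of $\mathbf p$.

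For the other stages, list the parameter-free definable integer-valued functions of three variables as $\pi_k(m,s,u)$, and the formulas in three variables as $\theta_k(x,s,m)$, for $k<\omega$. Given a condition $s$, put $s^{(-1)}=s$. Let $s^{(k)}$ be the least extension of $s^{(k-1)}$ that has an initial segment in every dense set of the form $\{x:\theta_k(x,s,m)\}$ with $m\le s$. It exists by induction on $m$, and $s\mapsto s^{(k)}$ is definable for each $k$.

Now let $\alpha\in S$, and write $\eta=\eta_\alpha$ and $e_n=c_{\eta(n)+1}$. Thus $e_n\in M_{\eta(n)+2}$ and $e_n>M_{\eta(n)+1}$. Let $s_0$ be the empty condition and $Y_{-1}$ the set of all conditions. At step $n$ we have a definable set $Y_{n-1}$ and a condition $s_n\in Y_{n-1}$ above which it is dense. We choose a {\em query} $u_n<e_{n-1}$, with $u_0=0$. The rules for choosing ladders and queries are given in \S\S\ref{omega1} and \ref{large}; until then they do not matter.

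Classify the conditions $s\in Y_{n-1}$ according to the coded function
$$(k,m,u)\mapsto\pi_k(m,s,u)\qquad(k\le n;\ m,u<e_n),$$
with its values truncated to $[-e_n,e_n]$. Choose a class $Y_n$ and a condition $s_{n+1}\in Y_n$ extending $(s_n\cat(u_n,e_n))^{(n)}$ such that $Y_n$ is dense above $s_{n+1}$. By elementarity we can make these choices in $M_{\eta(n)+2}$. Let $h_n$ be the function common to all $s\in Y_n$. The sets $Y_n$ decrease, so
\begin{equation}\label{table}
\pi_k(m,s_{n'},u)=h_n(k,m,u)\qquad(n'>n\ge k;\ m,u<e_n)
\end{equation}
whenever the left side has absolute value at most $e_n$. Thus $h_n$ is known before the later queries are chosen, and it remains valid whatever they are.

The union $X=X_\alpha$ of the $s_n$ is generic over $M_\alpha$. Apply Fact~\ref{conservative} to $(M_\alpha,X)$, and let $M_{\alpha+1}$ be the resulting model with the new predicate dropped. Some condition of $M_{\alpha+1}$ extends $X$. A subset of $M_\alpha$ coded in $M$ is already coded in $M_{\alpha+1}$, and so is definable in $(M_\alpha,X)$. This completes the construction.

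\medskip
Put $K=SC(M)$. Let $K_\gamma$ be the subfield of elements definable over $M_\gamma$, and let
$$\mu_\gamma=\{x\in K:|x|<1/b\mbox{ for all positive }b\in M_\gamma\}.$$
The $K_\gamma$ form a continuous chain of fields of size less than $\kappa$. By elementarity $Q(M_\gamma)$ is dense in $K_\gamma$, so $K_\gamma\cap\mu_\gamma=\{0\}$. The next lemma is the usual argument that such a chain is rather classless.

\begin{Lemma}\label{classless}
If $\gamma\notin S$, then every $x\in K$ with $|x|$ bounded by an element of $M_\gamma$ lies in $K_\gamma+\mu_\gamma$. Moreover, $K=\bigcup_{\gamma<\kappa}K_\gamma$.
\end{Lemma}

\begin{proof}
The restriction of $b\mapsto\fl{bx}$ to $M_\gamma$ is coded in $M_{\gamma+1}$, hence definable in $M_\gamma$. Its definition gives $x_\gamma\in K_\gamma$ with $x-x_\gamma\in\mu_\gamma$. For any $x\in K$ this applies to all large $\gamma\notin S$. By Fodor's lemma $x_\gamma$ is constant on an unbounded set, and the constant is $x$.
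\end{proof}

The generic classes let us write information into elements of the field.

\begin{Lemma}\label{write}
Let $\beta<\alpha\in S$, and let $\rho(s,u,e)$ be a function into $Q(M)^d$ definable over $M_\beta$. Put $\rho_n=\rho(s_n,u_n,e_n)$. There is $\xi\in Q(M)^d$ with $|\xi|\le1$ such that, whenever $\gamma\ge\beta$, $s_n\in M_\gamma$ and $0\ne|\rho_n|\in\mu_\gamma$, we have
$$|\xi-z_n-\rho_n|\le|\rho_n|^3\quad\mbox{for some }z_n\in Q(M_\gamma)^d.$$
\end{Lemma}

\begin{proof}
Take a condition of $M$ extending $X_\alpha$. Working in $M$, run through its initial segments $s\cat(u,e)$ in order. Keep the vector $\rho(s,u,e)$ if its norm is positive and at most $\lambda^3/2$, where $\lambda$ is the norm of the last vector kept, or $1$ if there is none. Let $\xi$ be the sum of the kept vectors. Those kept before $\rho_n$ form a sequence definable from $s_n$ over $M_\beta$. Hence their sum $z_n$ is in $Q(M_\gamma)^d$, and $\rho_n$ is kept. The later ones contribute at most $|\rho_n|^3$.
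\end{proof}

\begin{Proposition}\label{different}
Let $M$ and $M'$ be built from $S$ and $S'$. If $S\setminus S'$ is stationary, then $R(M)$ does not embed in $R(M')$.
\end{Proposition}

\begin{proof}
For $\alpha\in S$ let $\xi_\alpha$ be given by Lemma~\ref{write} with $\rho=1/e$. If $\gamma<\alpha$ is a limit ordinal and $n$ is least with $\gamma\le\eta_\alpha(n)$, then $s_n\in M_\gamma$, and so $\xi_\alpha\in Q(M_\gamma)+\mu_\gamma$. Taking instead $\gamma=\eta_\alpha(n)+1$, we see that $|\xi_\alpha-q|\ge1/(2e_n)$ for all $q\in Q(M_\gamma)$. Hence $\xi_\alpha\notin Q(M_\alpha)+\mu_\alpha$. It follows that $\xi_\alpha-\xi_\beta\notin\mu_\alpha$ whenever $\alpha<\beta$ are in $S$.

An embedding $\sigma$ preserves order. It is cofinal, since $\sigma(M)$ consists of $\kappa$ points at mutual distance at least $1$. So for a club of $\alpha$ we have $x\in\mu_\alpha\Leftrightarrow\sigma(x)\in\mu'_\alpha$. For $\alpha\in S\setminus S'$ in this club, Lemma~\ref{classless} gives $x_\alpha\in K'_\alpha$ with $\sigma(\xi_\alpha)-x_\alpha\in\mu'_\alpha$. By Fodor's lemma $x_\alpha=x_\beta$ for some $\alpha<\beta$. Then $\xi_\alpha-\xi_\beta\in\mu_\alpha$, a contradiction.
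\end{proof}

\section{Reading Integer Parts}\label{reading}

Fix a PA integer part $N$ of $K$ and a field embedding $\sigma:R(M)\to R(M)$. Put $N_\gamma=N\cap K_\gamma$. For $k\ge0$ in $N$ let $y_k=4^{4^k}$, computed in $N$, and define
$$\Phi_j(x)=\sum_{k}\fl{y_kx}_N\,y_k^{-j}\qquad(x\in K,\ j=2,3).$$
The partial sum up to $k$ is computed in $N$ from $\fl{y_kx}_N$, and the partial sums converge in $K$. Let $C$ be a club of limit ordinals $\gamma<\kappa$ such that:
\begin{itemize}
\item $K_\gamma$ is closed under $\fl{\cdot}_N$, $\Phi_2$ and $\Phi_3$, and $N_\gamma\prec N$;
\item $\sigma(M_\gamma)$ is a cofinal subset of $R(M_\gamma)$;
\item if $M\subseteq R(N)$, then $M_\gamma\subseteq R(N_\gamma)$.
\end{itemize}
For $\gamma\in C$ the model $N_\gamma$ is an initial segment of $N$ with the same convex hull as $M_\gamma$.

Let $\alpha\in S$ be a limit point of $C$. Call $n\ge1$ {\em good} if there is $\gamma\in C$ with $\eta(n-1)<\gamma\le\eta(n)$. Infinitely many $n$ are good. In this section, statements involving $n$ are asserted for almost all good $n$, and $\gamma$ denotes a fixed witness that $n$ is good. Thus $s_n,u_n\in M_\gamma$, the element $e_n$ realizes $\mathbf p$ over $M_\gamma$, and any given parameter from $M_\alpha$ lies in $M_\gamma$. We write $x\sim y$ for $x/y\in1+\mu_\gamma$.

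A function $G$ from queries to $K$ is {\em readable} at $\alpha$ if $G(u_n)=g(s_n,u_n)$ for some $g$ definable over $M_\alpha$. A sequence $(q_n)$ in $Q(M)$ is {\em explicit} if $q_n=q(s_n,u_n,e_n)$ for some $q$ definable over $M_\alpha$.

\begin{Lemma}\label{read}
{\rm (i)} If $\tau$ is a rational-valued function definable in $(M_\alpha,X)$, then the sequence $\tau(s_n,u_n,e_n)$ is explicit.

{\rm (ii)} If $(q_n)$ is explicit, $z_n\in K_\gamma$ and $q_n-z_n\in\mu_\gamma$, then $z_n=g(s_n,u_n)$ for some $g$ definable over $M_\alpha$.

{\rm (iii)} If $x\in K$, $z_n\in K_\gamma$ and $x-z_n\in\mu_\gamma\setminus\mu_\alpha$, then there is an explicit sequence $q_n\sim x-z_n$.
\end{Lemma}

\begin{proof}
(i) The conditions that force a value for $\tau(s,u,e)$, or force that it has none, form a dense set. This set is defined by a fixed $\theta_k$ from $s\cat(u,e)$ and a fixed parameter. For large $n$, therefore, $(s_n\cat(u_n,e_n))^{(k)}$ is an initial segment of $X$ forcing the value of $\tau(s_n,u_n,e_n)$. Now use Fact~\ref{forcing}.

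(ii) Let $g(s,u)$ be the supremum of those $r\in Q(M)$ for which the formula $r<q(s,u,x)$ belongs to $\mathbf p(x)$, or $0$ if there is no finite supremum. This function is definable because $\mathbf p$ is. No two elements of $Q(M_\gamma)$ lie strictly between $g(s_n,u_n)$ and $z_n$. Both are in $K_\gamma$, so they are equal.

(iii) The function $b\mapsto\fl{bx}$ on $M_\alpha$ is definable in $(M_\alpha,X)$. By (i) the sequence $\fl{e_nx}/e_n$ is explicit, so by (ii) we can write $z_n=g(s_n,u_n)$. Put $\tau(s,u,e)=(\fl{bx}-\fl{b\,g(s,u)})/b$, where $b\in M_\alpha$ is least such that the numerator has absolute value greater than $e$, and put $\tau=0$ if there is no such $b$. Since $x-z_n\notin\mu_\alpha$, such a $b$ exists at $(s_n,u_n,e_n)$, and $\tau(s_n,u_n,e_n)\sim x-z_n$. Apply (i).
\end{proof}

\begin{Lemma}\label{floor}
If $f:M\to M$ is nonnegative and definable over $M_\alpha$, then $u\mapsto\sigma(f(u))$ and $u\mapsto\fl{f(u)}_N$ are readable.
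\end{Lemma}

\begin{proof}
After adding $2$ we may assume $f\ge2$. Write $v=f(u_n)\in M_\gamma$.

Apply Lemma~\ref{write} with $\rho=(1,f(u))/e$. The coordinates of $\sigma(\xi)-\sigma(z_n)$ are $\sim\sigma(1/e_n)$ and $\sim\sigma(v/e_n)$, so they lie in $\mu_\gamma\setminus\mu_\alpha$. Applying Lemma~\ref{read}(iii) to each and dividing, we get an explicit sequence $\sim\sigma(v)$. By Lemma~\ref{read}(ii), $\sigma\circ f$ is readable.

For the floor we need an observation. Suppose that $z\in K_\gamma$, $x>z$ and $x-z\in\mu_\gamma\setminus\mu_\alpha$, and put $m_k=\fl{y_kx}_N-\fl{y_kz}_N$. Then $0\le m_k\le y_k$. If $k\in N_\gamma$ then $m_k=0$, because $\fl{y_kz}_N+1-y_kz$ is a positive element of $K_\gamma$. On the other hand $m_k>0$ for large $k\in N_\alpha$. Call the least $k$ with $m_k>0$ the {\em first index} of $(x,z)$. For this $k$, since $y_{k+1}=y_k^4$,
\begin{equation}\label{first}
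\Phi_j(x)-\Phi_j(z)\sim m_ky_k^{-j}\in\mu_\gamma\setminus\mu_\alpha\qquad(j=2,3).
\end{equation}

First apply Lemma~\ref{write} with $\rho=1/e$, and let $k=k(n)$ be the first index of $(\xi,z_n)$. Since $\Phi_j(z_n)\in K_\gamma$, Lemma~\ref{read}(iii) applies to $\Phi_2(\xi)$ and $\Phi_3(\xi)$. Dividing the results gives an explicit sequence $q_n\sim y_k$.

Next apply Lemma~\ref{write} with $\rho_n=v/q_n$, obtaining $\xi'$ and $z_n'$. Then $y_k(\xi'-z_n')\sim v$. Consider the two pairs $(\xi'+\theta,z'_n+\theta)$ for $\theta=0,\frac13$. For each of them the number $m_k$ is a positive element of $N$ within $2$ of $v$, so the first index is at most $k$. Now $y_{k-1}(\xi'-z'_n)<\frac13$ and $y_{k-1}\equiv1\pmod 3$. Hence $m_{k-1}=0$ for at least one of the pairs. The first index of that pair is exactly $k$, as $y_l$ divides $y_{k-1}$ for $l<k$.

By (\ref{first}), the quantity $y_k^2\bigl(\Phi_2(\xi'+\theta)-\Phi_2(z_n'+\theta)\bigr)$ is $\sim m_k$ if the first index is $k$, and exceeds $M_\gamma$ if the first index is smaller. Using Lemma~\ref{read}(iii), multiplying by $q_n^2$ and taking the minimum over $\theta$, we obtain an explicit sequence $\sim m$, where $m=m(n)\in N_\gamma$ and $|m-v|<2$. By Lemma~\ref{read}(ii), $m$ is a definable function of $(s_n,u_n)$. So is $\fl v_N=m+\fl{v-m}$.
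\end{proof}

When $M$ is algebraic over $N$ we can read every function that $N$ defines.

\begin{Lemma}\label{general}
Suppose $M\subseteq R(N)$. Let $f:M\to Q(M)^d$ be definable over $M_\alpha$, and let $\Psi:A(N)^d\to N$ be nonnegative and definable in $N$ over $N_\alpha$. Then $\Psi\circ f$ is readable.
\end{Lemma}

\begin{proof}
For $x\in A(N)^{d+1}$ and $k\in N$, let $[x]_k$ be the point of $A(N)^{d+1}$ of least code within $2^{-k}$ of $x$. If $z\in A(N_\gamma)^{d+1}$, there is $k_0\in N_\gamma$ such that distinct points with codes at most that of $z$ are more than $2^{1-k_0}$ apart. Thus
\begin{equation}\label{round}
[x]_k=z\quad\mbox{whenever }k\ge k_0\mbox{ and }|x-z|\le2^{-k}.
\end{equation}

Apply Lemma~\ref{write} with $\rho=(1,f(u))/e$, and work in $N$ with the resulting $\xi$. Call $k$ a {\em jump} if $|\xi-[\xi]_k|>2^{-k-1}$. For a jump $k$ let $w_k=(\xi-[\xi]_k)/|\xi-[\xi]_k|$. If $[w_k]_k$ is a positive multiple of a vector $(1,v)$, put $a_k=1+\min(\Psi(v),k)$; otherwise put $a_k=1$. Fix $k_1\in N$ above $N_\alpha$, and let
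$$x=\sum_{k\le k_1,\ k\text{ a jump}}2^{-k^2}(1,a_k)\in Q(N)^2.$$

Given $n$, let $k\in N_\alpha\setminus N_\gamma$ be largest with $|\xi-z_n|\le2^{-k}$. By (\ref{round}) for $z=z_n$, we have $[\xi]_k=z_n$, and $k$ is the first jump that is at least $k_0$. The vector $w_k$ is within $2|\rho_n|^2<2^{-k}$ of $\rho_n/|\rho_n|\in Q(M_\gamma)^{d+1}$. So (\ref{round}) also gives $[w_k]_k=\rho_n/|\rho_n|$, and $a_k=1+\Psi(f(u_n))$.

The terms of $x$ with index below $k_0$ have a sum $z'_n\in Q(N_\gamma)^2$. The coordinates of $x-z'_n$ are $\sim2^{-k^2}$ and $\sim2^{-k^2}a_k$. Apply Lemma~\ref{read}(iii) to each, divide, and apply Lemma~\ref{read}(ii).
\end{proof}

\section{$\omega_1$-like Models}\label{omega1}

Let $\kappa=\aleph_1$. The ladders are arbitrary, and the good steps may be very sparse. We therefore need queries any infinitely many of which suffice.

Fix a nonstandard $c\in M$. For $A\subseteq[0,c]$ and a sequence $u$ from $[0,c]$ of standard length, let $A(u)$ be the binary string recording which entries of $u$ lie in $A$. The following is a version of Beigel's nonspeedup theorem \cite{BGGO}.

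\begin{Lemma}\label{nonspeedup}
Suppose $A\subseteq[0,c]$ is not coded in $M$. Let $k<\omega$, and let $H$ be a coded function assigning to each $u\in[0,c]^k$ a set of at most $k$ binary strings of length $k$. Then $A(u)\notin H(u)$ for some $u$.
\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Suppose $A(u)\in H(u)$ for all $u$. Assume first that there is an $x$ such that every $H(x,\bar y)$ contains a string whose first bit differs from $A(x)$. The tails of the strings with the correct first bit then contradict the case $k-1$. So for every $x$ there is $\bar y$ such that all strings in $H(x,\bar y)$ have the correct first bit. But then $x\in A$ if and only if, for some $\bar y$, all strings in $H(x,\bar y)$ begin with $1$. Thus $A$ is coded, a contradiction.
\end{proof}

A {\em guess} is a coded function sending each sequence from $[0,c]$ of length at most $c$ to a binary string of the same length. All guesses lie in the first $M_\beta$ that contains $c$, so we can list them in type $\omega$. Enumerate $[0,c]$ as $x_0,x_1,\dots$. By diagonalization choose $l_0<l_1<\cdots$ in $\omega$ such that, for every guess $h$ and every $i$, the bit that $h(x_0,\dots,x_{l_n})$ assigns to $x_i$ is eventually constant. Let $A_h$ be the set of those $x_i$ for which it is eventually $1$.

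Split $S$ into $\aleph_1$ stationary sets. When $c$ appears in the construction, reserve one of them as $S_c$, and one as $S_{c,h}$ for each guess $h$ such that $A_h$ is not coded. At later stages $\alpha$ choose the queries as follows.
\begin{itemize}
\item If $\alpha\in S_c$, then $u_n=(x_0,\dots,x_{l_n})$.
\item If $\alpha\in S_{c,h}$, then $u_n\in[0,c]^n$ is such that $h'(u_n)\ne A_h(u_n)$ for each of the first $n$ guesses $h'$. Lemma~\ref{nonspeedup} provides such a sequence.
\end{itemize}
The requirement $u_n<e_{n-1}$ holds for almost all $n$. In all remaining cases put $u_n=0$.

\begin{Proposition}\label{small}
Let $\kappa=\aleph_1$, with queries as above.

{\rm (i)} If $N$ is a {\rm PA} integer part of $K$ and $M\subseteq R(N)$, then $N=M$.

{\rm (ii)} Every embedding $\sigma:R(M)\to R(M)$ is the identity.
\end{Proposition}

\begin{proof}
Fix a nonstandard $c$. Let $A=[0,c]\cap N$ in (i), and $A=\{x\in[0,c]:\sigma(x)=x\}$ in (ii), where $[0,c]$ is the interval of $M$. Let $\alpha$ be a sufficiently large limit point of $C$ in $S_c$ or in some $S_{c,h}$. We claim that $u\mapsto A(u)$ is readable at $\alpha$.

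In (i), the model $N$ is $\omega_1$-like. So the countable set $[0,c]$ is contained in an $N$-finite set $Z\subseteq A(N)$ of numbers between $0$ and $c$. Choose $t\ge2$ in $M$ such that distinct points of $Z$ are more than $4c/t$ apart. For $u=(a_0,\dots,a_{l-1})$ put $v=\sum a_it^{-i}$. If $l$ is standard, then $N$ recovers $u$ from $(l,v)$: the entry $a_0$ is the point of $Z$ nearest to $v$, and one continues with $t(v-a_0)$. It can then test which entries are integers, so Lemma~\ref{general} proves the claim.

In (ii), $\sigma(t^lv)$ is readable by Lemma~\ref{floor}, and hence so is $\sigma(v)=\sum\sigma(a_i)\sigma(t)^{-i}$. Take an $M$-finite $Z\subseteq A(M)$ containing $\sigma([0,c])$, and take $t$ with $\sigma(t)$ sufficiently large. The same decoding, carried out in $M$, recovers the $\sigma(a_i)$ and hence $A(u)$.

By the claim and (\ref{table}), at each such $\alpha$ some guess $h'$ satisfies $h'(u_n)=A(u_n)$ for infinitely many $n$. Taking $\alpha\in S_c$, we find that $A=A_h$ for some $h$. If $A$ were not coded, taking $\alpha\in S_{c,h}$ would contradict the choice of the queries. So $A$ is coded. It contains $0$ and is closed under successor below $c$, so $c\in A$ by induction in $M$.

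In (i) we conclude that $M\subseteq N$, and hence $M=N$ since both are integer parts. In (ii), $\sigma$ fixes $M$ pointwise and hence fixes $R(M)$ pointwise.
\end{proof}

\section{Larger Regular Cardinals}\label{large}

Let $\kappa\ge\aleph_2$. Intervals of $M$ can now be uncountable, so the queries of one stage cannot exhaust them. In return we can make every step good.

\begin{Fact}[Shelah {\cite[Chapter III, \S2]{Shg}}]\label{guessing}
Let $\kappa\ge\aleph_2$ be regular. Every stationary subset of $\kappa$ consisting of ordinals of cofinality $\omega$ carries ladders $\eta_\alpha$ such that each club contains the range of $\eta_\alpha$ for stationarily many $\alpha$.
\end{Fact}

Split $S$ into $\kappa$ stationary sets and choose such ladders on each. When a nonstandard $\ell\in M$ appears, reserve one of these sets as $S_\ell$.

Our queries will test a function for additivity, in the spirit of \cite{BLR}. Ramsey theory supplies one test that works for nonstandardly many functions at once. By Gallai's theorem \cite{GRS} there is a function $w$ such that every coloring of $[1,w(b,R)]^2$ with $R$ colors is constant on a grid $\{(x+id,y+i'd):0\le i,i'\le b\}$ with $d\ge1$. The usual finite proof, through the Hales--Jewett theorem, is a proof in PA.

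For vectors of length $\ell$ we write $\lambda D$ for the coordinatewise product, and we put $\Lambda=(1,2,\dots,\ell)$.

\begin{Lemma}[PA]\label{grid}
Let $W_j=w(b_j,R^{(W_1\cdots W_{j-1})^2})$ for $1\le j\le\ell$. Color the pairs of vectors from $\prod_j[1,W_j]$ with $R$ colors. There are $U$, $U'$ and $D=(d_1,\dots,d_\ell)$, with $1\le d_j<W_j$, such that all pairs $(U+\lambda D,U'+\lambda'D)$ with $0\le\lambda_j,\lambda'_j\le b_j$ have the same color.
\end{Lemma}

\begin{proof}
Color each pair of last coordinates by the coloring it induces on the other coordinates. Take a monochromatic grid, and apply induction on $\ell$ to the induced coloring common to its points.
\end{proof}

\subsection*{The queries}

Let $\alpha\in S_\ell$, with $\ell\in M_\alpha$. {\em Round $r$} consists of the steps $13r,\dots,13r+12$. We consider only rounds with $\ell\in M_{\eta(13r)}$, and all queries not specified below are $0$. Suppressing $r$ from the notation, put
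$$a=e_{13r},\qquad t=e_{13r+1},\qquad h=h_{13r+2},\qquad I=\{(k,m):k\le r,\ m<a\}.$$
Let $R=a^{a^3}$. With $W_j$ as in Lemma~\ref{grid}, define in $M$
$$b_1=a,\qquad B_j=W_jb_j,\qquad b_{j+1}=B_j^3,\qquad P_j=\sum_{1\le i\le j,\ i\equiv j\ ({\rm mod}\ 3)}\frac{(1,i)}{b_i}.$$
These depend only on $a$ and $\ell$. Both coordinates of $b_jP_j$ are integers in $[0,b_j]$.

Let $u^*=\langle0,a\rangle$. Define $\zeta:I\to[1,\ell]$ by $\zeta(p)=h(p,u^*)$ if this lies in $[1,\ell]$, and $\zeta(p)=1$ otherwise. For $V\in[0,(\ell+1)W_\ell]^\ell$ and $p\in I$ put
$$u_V=\langle1,t,\zeta,V\rangle,\qquad g_p(V)=h(p,u_V).$$
These codes lie in $M_{\eta(13r+1)+2}$, so they are less than $e_{13r+2}$. For $1\le j\le\ell$ put
\begin{align*}
\delta_p(V,V')&=g_p(V+V')-g_p(V)-g_p(V'),\\
\delta_{p,j}(V,V')&=g_p(\Lambda V+V')-j\,g_p(V)-g_p(V').
\end{align*}
The first expression tests additivity. The second tests whether $g_p$ depends only on the $j$th coordinate.

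Let $Z$ be the set of integers within $\ell+2$ of $0$, of $t$, or of some $g_q(0)$ with $q\in I$. Color $(V,V')$ by the list of all the values $\delta_p(V,V')$ and $\delta_{p,j}(V,V')$, replacing each value outside $Z$ by a blank. The list has at most $a^2$ entries and $|Z|<a^2$, so there are at most $R$ colors. Take $U,U',D$ from Lemma~\ref{grid}. The five {\em multipliers} $\lambda$ are given by
$$\lambda_j=1,\qquad\lambda_j=\ell,\qquad\lambda_j=b_j,\qquad\lambda_j=(b_jP_j)_1,\qquad\lambda_j=(b_jP_j)_2 .$$
In the last ten steps of the round we ask $u^*$ and the nine queries $u_V$ with $V$ equal to $U$, $U'$, $U+U'$, $\Lambda U+U'$, or $U+\lambda D$ for a multiplier $\lambda$.

\begin{Lemma}\label{affine}
If $\delta_p(U,U')$ and $\delta_{p,j}(U,U')$ belong to $Z$, then for every multiplier $\lambda$,
$$g_p(U+\lambda D)-g_p(U)=\lambda_j\bigl(g_p(U+D)-g_p(U)\bigr).$$
\end{Lemma}

\begin{proof}
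Both $\delta_p$ and $\delta_{p,j}$ are constant on the pairs in Lemma~\ref{grid}. Let $D_i$ have $i$th coordinate $d_i$ and all other coordinates $0$. Comparing $\delta_p(V+D_i,V')$ with $\delta_p(V,V'+D_i)$ gives
$$g_p(V+D_i)-g_p(V)=g_p(V'+D_i)-g_p(V')$$
whenever $V,V+D_i$ lie in the grid based at $U$ and $V',V'+D_i$ lie in the grid based at $U'$. So these differences have a common value $\vartheta_i$. By induction in $M$, $g_p(U+\lambda D)=g_p(U)+\sum_i\lambda_i\vartheta_i$ throughout the grid, and similarly for $U'$. Comparing $\delta_{p,j}(U+D_i,U')$ with $\delta_{p,j}(U,U'+iD_i)$ now gives $j\vartheta_i=i\vartheta_i$. Hence $\vartheta_i=0$ for $i\ne j$.
\end{proof}

\subsection*{The answers}

Let $N$, $\sigma$ and $C$ be as in \S\ref{reading}. Given a nonstandard $\ell$, choose $\alpha\in S_\ell$ with $\ell\in M_\alpha$ and with the range of $\eta_\alpha$ contained in $C$. Every $n\ge1$ is then good.

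\begin{Lemma}\label{linear}
Let $F$ be $\sigma$ or $\fl\cdot_N$, and let $J$ be a function into $[1,\ell]$ definable over $M_\alpha$. Assume either that $J$ is constantly $1$, or that $F=\fl\cdot_N$ and $M\subseteq Q(N)$. Then in almost every round, for $j=J(\zeta)$ and every multiplier $\lambda$,
\begin{equation}\label{exact}
F(U_j+\lambda_jd_j)-F(U_j)=\lambda_j\bigl(F(U_j+d_j)-F(U_j)\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{floor}, the function $u_V\mapsto F(V_{J(\zeta)})$ is readable, say by $g$. Since $t$ can be read off from $u_V$, there is a fixed $p=(k,m)$ with $\pi_k(m,s,u_V)=\fl{t\,g(s,u_V)}$. Consider a large round, so that $p\in I$, and put $\gamma=\eta(13r+1)\in C$. Then $a\in M_\gamma$ and $t>M_\gamma$. For the nine vectors $V$ that we query, $F(V_j)\in K_\gamma$, so (\ref{table}) applies and gives
\begin{equation}\label{answers}
g_p(V)=\fl{tF(V_j)}.
\end{equation}

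We check the hypothesis of Lemma~\ref{affine}. Since $F(x+y)-F(x)-F(y)\in\{0,1\}$, we have $\delta_p(U,U')\in Z$. If $j=1$, the same reason gives $\delta_{p,j}(U,U')\in Z$. In the other case fix $\beta\in C\cap\alpha$, independently of the round, such that $M_\beta$ contains $\ell$ and the parameters of $g$. Put
$$\varepsilon=F(jU_j+U_j')-jF(U_j)-F(U'_j).$$
We have $j\in Q(N)\cap R(N_\beta)=Q(N_\beta)$ and $|\varepsilon|\le\ell+1$. The product of $\varepsilon$ with the denominator of $j$ in $N_\beta$ is therefore an element of $N$ bounded in $N_\beta$. Hence $\varepsilon\in K_\beta$.

Also, $\varepsilon$ is a value of the function $g(s,u)-j\,g(s',u')-g(s'',u'')$ of seven variables, which is definable over $M_\beta$. By elementarity this value is attained at arguments in $M_\beta$. Thus $\fl{t\varepsilon}=\pi_{k'}(m',s,u_V)$ for all $s$ and $V$, where $m'\in M_\beta$ and $k'$ does not depend on the round. In a large round $q=(k',m')\in I$, and $g_q(0)=\fl{t\varepsilon}$. By (\ref{answers}), $\delta_{p,j}(U,U')$ is within $\ell+2$ of this number, so it lies in $Z$.

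Lemma~\ref{affine} and (\ref{answers}) now show that the two sides of (\ref{exact}) differ by at most $(\lambda_j+1)/t\in\mu_\gamma$. Both lie in $K_\gamma$, so they are equal.
\end{proof}

\begin{Proposition}\label{big}
Let $\kappa\ge\aleph_2$ be regular, with ladders and queries as above. Then $M$ is the only {\rm PA} integer part of $SC(M)$, and every embedding $\sigma:R(M)\to R(M)$ is the identity.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{linear} with $J=1$ and the multiplier $\ell$. For $F=\sigma$ it gives $\sigma(\ell d_1)=\ell\sigma(d_1)$, so $\sigma(\ell)=\ell$. As $\ell$ is an arbitrary nonstandard element, $\sigma$ is the identity.

From now on $F=\fl\cdot_N$. The number $\nu_j=F(U_j+d_j)-F(U_j)$ belongs to $N$ and satisfies $0<\nu_j<d_j+1\le W_j$. The same case of the lemma gives $\ell\nu_1\in N$. Hence $M\subseteq Q(N)$, and the lemma is available for every $J$.

In a given round, call $j$ {\em tame} if the coordinates of $P_j$ have a common denominator in $N$ that is at most $B_j$. For $j=J(\zeta)$, the last three multipliers give $\nu_jb_j\in N$ and $\nu_jb_jP_j\in N^2$. So for each $J$, the index $J(\zeta)$ is tame in almost every round.

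Let $x^0,x^1,x^2\in Q(M)^2$ be the sums of $(1,i)/b_i$ over the $i\in[1,\ell]$ in the three residue classes modulo $3$. Let $x$ be one of them and let $T\in N$ be positive. Among the points of $Q(N)^2$ with a common denominator at most $T$, let $y$ be the nearest to $x$, with ties broken by codes. The {\em slope} of $x$ at $T$ is $(x-y)_2/(x-y)_1$, or $0$ if this is undefined. Let $\Theta(T)$ say that at least two of the three slopes at $T$ are within $1/a$ of an element of $N$. This property is definable in $N$ from $x^0,x^1,x^2$ and $a$.

\medskip\noindent{\bf Claim.} In almost every round the following holds. If $2\le j\le\ell-3$, the indices $j-1$ and $j$ are tame, and $B_j\le T<B_{j+1}$, then $\Theta(T)$ holds if and only if $j\in N$.

\smallskip
Let $i$ be $j-1$ or $j$, and let $x$ be the sum for the residue class of $i$. Then
$$|x-P_i|\le\frac{2\ell}{b_{j+2}}=\frac{2\ell}{B_{j+1}^3}<\frac1{2T^2}.$$
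Distinct points with denominators at most $T$ are at least $1/T^2$ apart, and $P_i$ is such a point. So $y=P_i$. The slope is then the average of $i+3,i+6,\dots$ with weights $1/b_{i+3},1/b_{i+6},\dots$, which is within $1/a$ of $i+3$. Thus two of the slopes are within $1/a$ of $j+2$ and $j+3$ respectively. If $j\in N$, this gives $\Theta(T)$. Suppose $j\notin N$, and fix $\beta\in C\cap\alpha$ with $\ell\in M_\beta$. The distance from $j$ to $N$ is a positive element of $K_\beta$, so it exceeds $2/a$ as soon as $a>M_\beta$. Then $\Theta(T)$ fails. This proves the claim.

\medskip
Suppose now that $\ell\notin N$. In almost every round the indices $1,2,\ell-4,\ell-3$ are tame. So $\Theta$ holds throughout $[B_2,B_3)$ and fails throughout $[B_{\ell-3},B_{\ell-2})$. By induction in $N$ there is a least $T\ge B_2$ in $N$ at which $\Theta$ fails, and $B_j\le T<B_{j+1}$ for some $j\in[3,\ell-3]$.

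The number $T$ is obtained by a function definable in $N$ from $(x^0,x^1,x^2,a,B_2)$, and this tuple is a function of $u^*$ definable over $M_\alpha$. By Lemma~\ref{general}, the function $u^*\mapsto T$ is readable, and hence so is $u^*\mapsto j$. By (\ref{table}) there is a fixed $p$ such that $j=h(p,u^*)=\zeta(p)$ in almost every round. Taking $J(\zeta)=\max(1,\zeta(p)-i)$ for $i=0,1,2$, we see that $j$, $j-1$ and $j-2$ are tame in almost every round.

Since $B_{j-1}\le T-1<B_{j+1}$, the claim applies to both $T-1$ and $T$. As $j-1\in N$ if and only if $j\in N$, it shows that $\Theta(T-1)$ and $\Theta(T)$ are equivalent. This contradicts the choice of $T$. Hence $M\subseteq N$, and so $M=N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

\subsection*{Regular cardinals}

Split the ordinals below $\kappa$ of cofinality $\omega$ into stationary sets $E_i$, $i<\kappa$. Take $2^\kappa$ subsets $A$ of $\kappa$, none contained in another, and for each build a model from $S=\bigcup_{i\in A}E_i$. By Proposition~\ref{different} there are no embeddings between the real closures of different members of this family. Propositions~\ref{small} and~\ref{big} give the rest of (iii), and Proposition~\ref{big} gives (ii). They also give (i), since an isomorphism $R(N)\to R(M)$ carries $N$ to a PA integer part whose real closure contains $M$.

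\subsection*{Singular cardinals}

Choose regular cardinals $\lambda_i$, $i<{\rm cf}\,\kappa$, cofinal in $\kappa$, such that $\lambda_i$ exceeds $\aleph_1$, $|M_0|$, ${\rm cf}\,\kappa$ and $\sup_{j<i}\lambda_j$. Build a chain $(M^i)$ as follows. Apply the regular case, with the cardinal $\lambda_i$, to the union of $M_0$ and the earlier $M^j$, and let $M^i$ be any member of the resulting family. We fix one such family for each sequence of earlier choices. There are $\prod_i2^{\lambda_i}=2^\kappa$ chains, and each has a $\kappa$-like union $M$.

Let $N$ be a PA integer part of $SC(M)$. Let $O_i$ be the convex hull of the ring $M^i$ in $SC(M)$, with maximal ideal $\mathfrak m_i$. The field $Q(M^i)$ is dense in $O_i/\mathfrak m_i$, so we may regard this residue field as a subfield of $SC(M^i)$. The residue map carries $N\cap O_i$ isomorphically onto an integer part of it.

Now $N\cap O_i$ is an initial segment of $N$ closed under addition and multiplication, so it satisfies ${\rm I}\Delta_0$. It is $\lambda_i$-like with $\lambda_i$ regular, so it satisfies the full collection scheme, and hence PA \cite[Chapter 7]{K}. By the regular case its image is $M^i$. Thus, for $x\in M$, the distance from $x$ to $N$ lies in $\mathfrak m_i$ for all large $i$, and so is $0$. This proves (ii), and (i) follows.

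By (i), an isomorphism $\sigma:R(M)\to R(M')$ maps $M$ onto $M'$. It maps $M^i$ onto $(M')^i$, since these consist of the elements with fewer than $\lambda_i$ predecessors. By induction on $i$ and the regular case, the two chains coincide and $\sigma$ is the identity on each $M^i$. This proves (iii).

\subsection*{Recursive saturation}

Here we follow \cite{MSS}. A countable recursively saturated $M_0$ has an inductive partial satisfaction class $\Gamma$, and every nonstandard model with such a class is recursively saturated \cite[Proposition 1.9.4]{KS}. The whole construction was carried out for PA$^*$, so we may apply it to $(M_0,\Gamma)$ and take reducts. The proof of Theorem~\ref{main} is complete. \qed

\begin{Remark}
{\rm Two cases are not settled here. We do not know whether (ii) can be obtained in ZFC for $\kappa=\aleph_1$: Proposition~\ref{small} does not exclude PA integer parts over which $R(M)$ is transcendental. The hypothesis $\kappa\ge\aleph_2$ enters \S\ref{large} only through Fact~\ref{guessing}. We also do not know whether (iii) can be extended to all embeddings when $\kappa$ is singular.}
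\end{Remark}

\end{document}
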